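\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\def\qed{\hfill ~\vrule height6pt width6pt depth0pt\par\vspace{3mm}}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Ha}{\mathrm H}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}
\title{Automorphism crossed modules of II$_1$ factors}
\author{Claude}
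\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unitaries and the automorphisms of a full II$_1$ factor $M$ form a crossed module, whose invariants are the group $\Out(M)$ and a class in $\Ha^3(\Out(M),\T)$. We prove that every second countable locally compact group, together with an arbitrary class in its third Borel cohomology, arises in this way. Each such pair is realized by continuum many factors with trivial fundamental group.
\end{abstract}

\tableofcontents

\section{Introduction}

That a crossed module of groups carries a third cohomology class, and that every class occurs, goes back to Eilenberg, MacLane and Whitehead (\cite{EM,MW}). Operator algebras supply a natural family of crossed modules. For a II$_1$ factor $M$ there is a four term exact sequence
\begin{equation}\label{four}
1\longrightarrow\T\longrightarrow\U(M)\stackrel{\Ad}{\longrightarrow}\Aut(M)\longrightarrow\Out(M)\longrightarrow1 .
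\end{equation}
If $M$ is full, these groups are Polish and (\ref{four}) determines a class $\Ob(M)$ in the Borel cohomology group $\Ha^3(\Out(M),\T)$ (\cite{Su}). The realization problem asks which pairs $(G,c)$ with $c\in\Ha^3(G,\T)$ are of the form $(\Out(M),\Ob(M))$.

Much is known about the group alone. Compact abelian groups were realized as $\Out(M)$ in \cite{IPP}, countable groups in \cite{PV08,Va08}, compact groups in \cite{FV}, and centralizers of measure preserving actions in \cite{Dep,PV22}. Vaes then proved that every second countable locally compact group is such a centralizer, hence an outer automorphism group (\cite{Va24}). A centralizer acts on the factor built from it, so this gives the class $c=0$. For factors of type III$_1$, see \cite{NV}.

The class alone has been studied through $G$-kernels, where $G$ is only required to embed in $\Out(M)$. All classes occur for discrete groups, by work of Connes, Jones and Sutherland (\cite{Co77,VJ,Su}). More recently, tori were treated in \cite{BK1}, compact connected abelian groups in \cite{Mar}, compact groups on full factors in \cite{Ni}, and compact simple Lie groups on the hyperfinite III$_1$ factor in \cite{BK2}. For finite groups one can prescribe $\Out(M)$ and the class together, by the theorem of Falgui\`eres and Raum on bimodule categories (\cite{FR}).

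Here we solve the realization problem for all second countable locally compact groups: \emph{every pair $(G,c)$ is $(\Out(M),\Ob(M))$ for a full II$_1$ factor $M$} (Theorem \ref{thm:main}). As an illustration, the string group can be modelled by the whole automorphism group of a II$_1$ factor (Example \ref{ex:string}).

We start from the method by which Lang and Liu realize third cohomology classes by crossed modules of Lie $2$-algebras (\cite[Section 5.1]{LL}). They pull a $3$-cocycle back to a free object, choose a primitive there, and use the primitive to twist the kernel of the projection. For discrete groups this method appears in \cite{EM}, and for operator algebras in \cite{VJ,Su,CJ}. We replace the free object by a transformation groupoid $(G\times\Pi)\ltimes X$, where $\Pi$ is countable and a point of $X$ records a Poisson process together with a \emph{random} primitive on it. The twisted kernel is then a twisted crossed product $L^\infty(X)\rtimes_v\Pi$.

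The main difficulty is to exclude all further automorphisms. A free group $\Pi$ is useless for this, because its $1$-cocycles produce outer automorphisms. We show that the space of primitives can be deformed in the manner of a Bernoulli shift, so that Popa's argument for cocycle superrigidity (\cite{Po3,Fu}) removes the first cohomology. The remaining symmetries are removed by encoding the orbit of each point in an action of $A_5*A_5$. Poisson processes were used for outer automorphism groups in \cite{Va24}, and the reduction of $\Out(M)$ to Cartan subalgebras and cocycles follows the pattern of \cite{PV08,Dep}.

Section \ref{sec:back} collects the background on crossed modules, cohomology and Cartan subalgebras. Section \ref{sec:prim} constructs the space of primitives and the automorphisms attached to it. In Section \ref{sec:first} we define the action of $\Pi$ and compute its first cohomology. The realization theorem is proved in Section \ref{sec:real}.

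\section{Background on II$_1$ factors}\label{sec:back}

\subsection{Basic notions}

Von Neumann algebras have separable predual, locally compact groups are second countable, and probability spaces are standard. We write pmp for probability measure preserving.

Let $M$ be a II$_1$ factor. The map $\Ad:\U(M)\to\Aut(M)$, with the natural action of $\Aut(M)$ on $\U(M)$, is the {\bf automorphism crossed module} of $M$. The factor is {\bf full} if $\Inn(M)$ is closed in $\Aut(M)$. By \cite{Co74}, this holds if and only if every bounded sequence with $\|x_ny-yx_n\|_2\to0$ for all $y\in M$ satisfies $\|x_n-\tau(x_n)\|_2\to0$. Two II$_1$ factors are {\bf stably isomorphic} if one is isomorphic to a corner of the other. The {\bf fundamental group} of $M$ is trivial if $M\cong pMp$ forces $p=1$.

Let an infinite countable group $\Pi$ have a pmp action on $(X,\mu)$. Put $A=L^\infty(X)$ and $s(f)=f\circ s^{-1}$. For a normalized $2$-cocycle $v:\Pi\times\Pi\to\U(A)$, the {\bf twisted crossed product} $A\rtimes_v\Pi$ is generated by $A$ and unitaries $u_s$ with
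$$u_sfu_s^*=s(f),\qquad u_su_t=v(s,t)u_{st},\qquad \tau(fu_s)=\delta_{s,e}\int f\,d\mu .$$
If the action is essentially free and ergodic, this is a II$_1$ factor and $A$ is a Cartan subalgebra. In that case we use two facts from \cite{FM}. First, an isomorphism between corners of two such factors that matches the Cartan subalgebras is induced on them by an isomorphism of the restricted orbit equivalence relations. Second, a pmp transformation that moves almost every point inside its $\Pi$-orbit is implemented by a unitary normalizing $A$.

\subsection{Cohomology}

For a Polish group $G$ and a Polish $G$-module $\mathcal A$, the groups $\Ha^n(G,\mathcal A)$ are computed from Borel cochains $G^n\to\mathcal A$ (\cite{Mo}). The coboundary of a $2$-cochain is
$$(\delta v)(a,b,c)=a\big(v(b,c)\big)\,v(a,bc)\,v(ab,c)^{-1}\,v(a,b)^{-1}.$$
A cochain is {\bf normalized} if it equals $1$ whenever one argument is $e$. Every class contains a normalized cocycle.

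\begin{defi}[\cite{Su}]\label{defi:ob}
Let $M$ be a full II$_1$ factor and $G=\Out(M)$. Choose a Borel section $\alpha:G\to\Aut(M)$ and a Borel map $u:G\times G\to\U(M)$ with $\alpha_g\alpha_h=\Ad u(g,h)\circ\alpha_{gh}$. The equation
$$\alpha_g\big(u(h,k)\big)\,u(g,hk)=\omega(g,h,k)\,u(g,h)\,u(gh,k)$$
defines a $3$-cocycle $\omega$. Its class $\Ob(M)\in\Ha^3(G,\T)$ is independent of the choices and is called the {\bf obstruction class} of $M$.
\end{defi}

We also need cochains on a set $S$. Let $C^n(S)$ be the compact group of all maps $S^{n+1}\to\T$, with
$$(\delta f)(x_0,\dots,x_{n+1})=\prod_{i}f(x_0,\dots,\widehat{x_i},\dots,x_{n+1})^{(-1)^i}.$$
This complex is exact in positive degrees: if $\delta f=1$ and $o\in S$, then $f=\delta\big(f(o,\cdot,\dots,\cdot)\big)$.

\subsection{Cartan subalgebras}

For von Neumann subalgebras $B,Q$ of a tracial von Neumann algebra $M$, write $B\prec Q$ if no sequence $b_n\in\U(B)$ satisfies $\|E_Q(xb_ny)\|_2\to0$ for all $x,y\in M$. We rely on the following results.
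\begin{itemize}
\item[(a)] If $B\prec Q$, there are projections $p\in B$, $q\in Q$, a $*$-homomorphism $\psi:pBp\to qQq$ and a nonzero partial isometry $w\in pMq$ with $bw=w\psi(b)$ for all $b\in pBp$ (\cite[Theorem 2.1, Corollary 2.3]{Po2}).
\item[(b)] Cartan subalgebras $A,B$ of a II$_1$ factor with $B\prec A$ are unitarily conjugate (\cite[Theorem A.1]{Po1}).
\item[(c)] Let $\Lambda$ be a hyperbolic group, $Q$ a tracial von Neumann algebra, $B\subset Q\vt L(\Lambda)$ an abelian subalgebra, and $P$ the algebra generated by its normalizer. Then either $B\prec Q\otimes1$, or $Q\vt B(\ell^2\Lambda)$ has a state invariant under conjugation by $\U(P)$. This is \cite[Theorem 1.4]{PV14} for the trivial action on $Q$.
\end{itemize}
For $v=1$ the next lemma is in \cite{PV14}. The deduction from (c) is standard, and we include it to cover the twisted case.

\begin{lem}\label{lem:cartan}
Let $\Pi=\Pi_1\times\Pi_2$ be a product of two nonelementary hyperbolic groups, with an essentially free ergodic pmp action on $X$. Then every Cartan subalgebra $B$ of $M=A\rtimes_v\Pi$ is unitarily conjugate to $A$.
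\end{lem}

\pf For $F\subset\Pi$, let $P_F$ be the projection of $L^2(M)$ onto the closed span of the $Au_s$, $s\in F$. Let $z_t$, $t\in\Pi_1$, be the canonical unitaries of $L(\Pi_1)$, and consider the trace preserving embedding
$$D:M\to M\vt L(\Pi_1),\qquad D(fu_{(s_1,s_2)})=fu_{(s_1,s_2)}\otimes z_{s_1}.$$
The algebra generated by the normalizer of $D(B)$ contains $D(M)$. A state as in (c) would therefore restrict to an invariant mean on $1\otimes\ell^\infty(\Pi_1)$. Since $\Pi_1$ is not amenable, $D(B)\prec M\otimes1$.

It follows that $B\prec M_2:=A\rtimes_v\Pi_2$. Otherwise there are $b_n\in\U(B)$ with $\|P_{\{t\}\times\Pi_2}(b_n)\|_2\to0$ for all $t\in\Pi_1$. These are the Fourier coefficients of $D(b_n)$ over $M\otimes1$, which contradicts $D(B)\prec M\otimes1$.

Call a subset of $L^2(M)$ \emph{tight} if $P_{F\times\Pi_2}\to1$ uniformly on it as the finite set $F$ increases to $\Pi_1$. If a tight set lies in the unit ball of $M$, it stays tight after left multiplication by any $x\in M$, as one sees by approximating $x$ in $\|\cdot\|_2$ by a finite sum $\sum f_su_s$. Put
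$$\mathcal J=\{\xi\in L^2(M):\ \U(B)\xi\text{ is tight}\}.$$
This closed subspace is invariant under right multiplication by all $fu_s$. Hence $\mathcal J=zL^2(M)$ for a projection $z\in M$.

Take $p,\psi,w$ as in (a) for $B\prec M_2$. Then $bw=w\psi(bp)$ for $b\in\U(B)$, so $w\in\mathcal J$ and $z\neq0$. If a unitary $u$ normalizes $B$, then $\U(B)uz=u\,\U(B)z$ is tight, so $uz=zuz$. The same holds for $u^*$. Thus $z$ is central, $z=1$, and $\U(B)$ is tight.

Exchanging $\Pi_1$ and $\Pi_2$ and combining the two conclusions, we find a finite $F\subset\Pi$ with $\|P_F(b)\|_2\geq1/2$ for all $b\in\U(B)$. So $B\prec A$, and (b) applies.\qed

\section{Crossed modules from primitives of $3$-cocycles}\label{sec:prim}

From now on, $G$ is a locally compact group and $\omega:G^3\to\T$ is a normalized Borel $3$-cocycle. We also write $\omega$ for its pullback to the product of $G$ with a countable group.

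\subsection{Twisting the kernel}

The following lemma is the counterpart of the extension construction in \cite[Section 5.1]{LL}. For discrete groups it is known, see \cite{VJ,CJ}.

\begin{lem}\label{lem:twist}
Let $G\times\Pi$ have a pmp action on $X$, and let $v:(G\times\Pi)^2\to\U(A)$ be a normalized Borel cochain with $\delta v=\omega$. Then $v$ restricts to a $2$-cocycle on $\Pi$, and
$$\alpha_g(fu_s)=g(f)\,v(g,s)\,v(s,g)^*\,u_s$$
defines a Borel map $\alpha:G\to\Aut(A\rtimes_v\Pi)$ such that, for $g,h,k\in G$,
\begin{align}
\alpha_g\alpha_h&=\Ad v(g,h)\circ\alpha_{gh},\label{eq:a1}\\
\alpha_g\big(v(h,k)\big)\,v(g,hk)&=\omega(g,h,k)\,v(g,h)\,v(gh,k).\label{eq:a2}
\end{align}
\end{lem}

\pf On $\mathcal L=\U(A)\times(G\times\Pi)$ define the product
$$(f,a)(f',b)=\big(f\,a(f')\,v(a,b),\ ab\big).$$
It has a unit and allows cancellation. If $x,y,z$ lie over $a,b,c$, then $x(yz)=\omega(a,b,c)\,(xy)z$. Since $\omega$ is normalized, a triple product is associative as soon as one of its factors lies in $\mathcal N=\U(A)\times\Pi$. In particular $v$ is a cocycle on $\Pi$, and $\mathcal N$ is the group of unitaries $fu_s$ in $A\rtimes_v\Pi$.

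For $x\in\mathcal L$ and $n\in\mathcal N$, there is a unique $\alpha_x(n)\in\mathcal N$ with $\alpha_x(n)x=xn$, and $\alpha_x$ is a bijection of $\mathcal N$. The associativity just noted gives
\begin{align*}
\big(\alpha_x(n)\alpha_x(n')\big)x&=\alpha_x(n)(xn')=(xn)n'=x(nn'),\\
(xy)n&=x\big(\alpha_y(n)y\big)=\big(x\alpha_y(n)\big)y=\alpha_x\alpha_y(n)\,(xy).
\end{align*}
So $\alpha_x$ is an automorphism of $\mathcal N$ and $\alpha_{xy}=\alpha_x\alpha_y$. It preserves the trace, so it extends to $A\rtimes_v\Pi$.

For $x=(1,g)$ we obtain the stated formula, which is Borel in $g$. Equation (\ref{eq:a1}) follows from $(1,g)(1,h)=(v(g,h),e)(1,gh)$, and (\ref{eq:a2}) is the identity $\delta v=\omega$.\qed

\subsection{The space of primitives}\label{sub:space}

Let $S$ be a set in which every point $x$ has a \emph{position} $g_x\in G$. Then
$$\omega_S(x_0,x_1,x_2,x_3)=\omega\big(g_{x_0}^{-1}g_{x_1},\ g_{x_1}^{-1}g_{x_2},\ g_{x_2}^{-1}g_{x_3}\big)$$
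is a cocycle in $C^3(S)$. It does not change if all positions are translated on the left by the same element. Put
$$\Prim(S)=\{\lambda\in C^2(S):\ \delta\lambda=\omega_S\}.$$
By exactness, this is a coset of the compact group $\delta C^1(S)$. For countable $S$, let $\beta_S$ be its unique translation invariant probability measure.

\begin{lem}\label{lem:restrict}
Let $S',S''$ be disjoint subsets of a countable set $S$ as above.
\begin{itemize}
\item[\rm(1)] The restriction map $\Prim(S)\to\Prim(S')\times\Prim(S'')$ sends $\beta_S$ to $\beta_{S'}\times\beta_{S''}$.
\item[\rm(2)] If $S=S'\cup S''$, its fibres are cosets of the group of all $\delta\eta$, where $\eta\in C^1(S)$ equals $1$ on $S'\times S'$ and on $S''\times S''$.
\end{itemize}
\end{lem}

\pf The restriction $C^1(S)\to C^1(S')\times C^1(S'')$ is onto. So the image of $\beta_S$ is invariant under $\delta C^1(S')\times\delta C^1(S'')$, which proves (1).

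For (2), suppose that $\delta\eta$ restricts trivially to $S'$ and to $S''$. By exactness in degree one, there is $f\in C^0(S)$ such that $\eta=\delta f$ on $S'\times S'$ and on $S''\times S''$. Then $\eta/\delta f$ has the required form and the same coboundary as $\eta$. The converse inclusion is clear.\qed

Fix an infinite countable group $\Gamma$ and a probability space $(E,\nu)$. Both will be specified in Section \ref{sec:first}. Put $H=G\times\Gamma$, and let $J$ be $[0,1)$ or $[0,2)$.

A {\bf configuration} is an infinite subset $S\subset H\times J$ that has finitely many points over each compact subset of $H$, and whose points have distinct $J$-coordinates. The position of a point is its $G$-coordinate. Configurations form a standard Borel space, and there are Borel maps $S\mapsto x_i(S)$, $i\geq1$, that enumerate the points of $S$. We give this space the law of the Poisson process whose intensity is left Haar measure times Lebesgue measure. The restrictions of this process to disjoint Borel sets are independent Poisson processes (\cite{LP}). Define
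$$Y(J)=\{(S,\lambda):\lambda\in\Prim(S)\},\qquad X(J)=\{(S,\lambda,m):\lambda\in\Prim(S),\ m\in E^S\}.$$
The enumeration makes these standard Borel spaces. We equip them with the probability measures for which, given $S$, the variables $\lambda$ and $m$ are independent with laws $\beta_S$ and $\nu^S$. The family $\beta_S$ is Borel, because $\beta_S$ is the law of $\omega_S(x_1(S),\cdot,\cdot,\cdot)\,\delta\eta$ for a Haar distributed $\eta\in C^1(S)$.

The group $H$ acts on both spaces by translating $S$ on the left and carrying $\lambda$ and $m$ along. These actions are Borel, and they are pmp by the uniqueness of $\beta_S$. They are free at every point, since the $J$-coordinates are distinct. We write
$$Y=Y([0,1)),\qquad X=X([0,1)),\qquad \widetilde X=X([0,2)).$$

\begin{pro}\label{pro:prim}
There is a normalized Borel cochain $v:H^2\to\U(L^\infty(Y))$ with $\delta v=\omega$.
\end{pro}

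\pf For $y=(S,\lambda)$ define $p_y:H\to S$ by $p_y(h)=h\cdot x_1(h^{-1}S)$, so that $p_{ky}(kh)=k\,p_y(h)$. Abbreviate $\bar h=p_y(h)$, and let $\Omega$ be the cocycle $\omega_{H\sqcup S}$. Put
$$\pi_y(h_0,h_1,h_2)=\frac{\Omega(h_0,\bar h_0,\bar h_1,\bar h_2)\ \Omega(h_0,h_1,h_2,\bar h_2)}{\Omega(h_0,h_1,\bar h_1,\bar h_2)} .$$
This is $\Omega$ composed with the prism operator between the two maps $\id,p_y:H\to H\sqcup S$. Hence $\delta\pi_y=p_y^*\omega_S/\omega_H$, and $V_y=p_y^*\lambda/\pi_y$ satisfies $\delta V_y=\omega_H$.

The function $V$ is jointly Borel, and $V_{ky}(kh_0,kh_1,kh_2)=V_y(h_0,h_1,h_2)$. Therefore $v_0(a,b)(y)=V_y(e,a,ab)$ is a Borel cochain with $\delta v_0=\omega$. Evaluating this identity at $(e,e,a)$ and $(a,e,e)$ gives $v_0(e,a)=v_0(e,e)$ and $v_0(a,e)=a(v_0(e,e))$. So $v(a,b)=v_0(a,b)\,a(v_0(e,e))^*$ is normalized. It differs from $v_0$ by the coboundary of a constant $1$-cochain.\qed

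\subsection{A deformation}

Identify $[0,2)$ with $\R/2\Z$. Rotating the $J$-coordinate defines a Borel pmp flow $(R_t)_{t\in\R}$ on $\widetilde X$ that commutes with $H$. Let $q:\widetilde X\to X$ be the almost everywhere defined map that restricts all data to the points with $J$-coordinate in $[0,1)$. Put $q_t=q\circ R_{-t}$. By Lemma \ref{lem:restrict}(1), the $H$-equivariant map
$$(q_0,q_1):\widetilde X\longrightarrow X\times X$$
preserves the measure. It is not invertible, since it forgets the values of $\lambda$ on the triples that meet both halves of $S$. The next lemma controls what is lost.

\begin{lem}\label{lem:mixing}
The action of $\Gamma$ on the relatively independent square $W=\widetilde X\times_{X\times X}\widetilde X$ is mixing. In particular, its actions on $\widetilde X$, $X$ and $Y$ are mixing.
\end{lem}

\pf Write $S=S'\cup S''$ according to whether the $J$-coordinate lies in $[0,1)$ or in $[1,2)$. By Lemma \ref{lem:restrict}(2), a random point of $W$ is a pair
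$$\big((S,\lambda,m),\ (S,\lambda\zeta,m)\big),\qquad \zeta=\delta\eta .$$
Here, given $S$, the cochain $\eta$ is independent of $(\lambda,m)$, equals $1$ on $S'\times S'$ and $S''\times S''$, and takes independent uniform values on all other pairs.

For a finite $F\subset\Gamma$, let $S_F$ be the set of points of $S$ with $\Gamma$-coordinate in $F$. Let $\mathcal B_F$ be the $\sigma$-algebra generated by $S_F$ and the restrictions of $\lambda,m,\zeta$ to $S_F$. These $\sigma$-algebras increase with $F$ and generate that of $W$, and $\gamma\mathcal B_F=\mathcal B_{\gamma F}$.

Let $F_1,F_2$ be disjoint. Given $S$, the restrictions of $(\lambda,m,\zeta)$ to $S_{F_1}$ and to $S_{F_2}$ are independent, and the law of the $i$-th one depends only on $S_{F_i}$. For $\lambda$ this is Lemma \ref{lem:restrict}(1), for $m$ it is clear, and for $\zeta$ it follows from $\zeta|_{S_F}=\delta(\eta|_{S_F})$. As $S_{F_1}$ and $S_{F_2}$ are independent, so are $\mathcal B_{F_1}$ and $\mathcal B_{F_2}$.

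Thus $\gamma\mathcal B_F$ is independent of $\mathcal B_F$ for all but finitely many $\gamma$, which proves mixing. The other three spaces are quotients of $W$.\qed

\section{A rigid action and its first cohomology}\label{sec:first}

\subsection{Two hyperbolic groups}

We first choose $\Gamma$. A cocompact lattice in $\mathrm{Sp}(2,1)$ is a nonelementary hyperbolic group with property (T), see \cite{BHV}. The group $A_5*A_5$ is nonelementary hyperbolic and perfect. Any two nonelementary hyperbolic groups have a common nonelementary hyperbolic quotient (\cite{Ol}). Take such a quotient of these two groups and divide it by its maximal finite normal subgroup. The result is our group $\Gamma$. It is \emph{nonelementary hyperbolic and perfect, has property} (T), \emph{and has no nontrivial finite normal subgroup}.

Next let $K=\mathrm{SO}(3)$ and let $I\cong A_5$ be its icosahedral subgroup. The group $K$ is simple and its continuous automorphisms are inner. The subgroup $I$ is a maximal closed subgroup, so it is its own normalizer. We take $E=K/I$ with its invariant probability measure $\nu$.

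Let $N=I_1*I_2$ be the free product of two copies of $I$. For $r\in K$ define $\sigma_r:N\to K$ by
$$\sigma_r(a)=a\quad(a\in I_1),\qquad \sigma_r(b)=rbr^{-1}\quad(b\in I_2).$$

\begin{lem}\label{lem:family}
There is an uncountable Borel set $U\subset K$ such that:
\begin{itemize}
\item[\rm(1)] for $r\in U$, the homomorphism $\sigma_r$ is injective and has dense image;
\item[\rm(2)] if $\sigma_r\circ\rho=\Ad k\circ\sigma_{r'}$ with $r,r'\in U$, $k\in K$ and $\rho\in\Aut(N)$, then $r=r'$ and $\rho$ is inner.
\end{itemize}
\end{lem}

\pf An element of $N$ that is not conjugate into a free factor is conjugate to a word $a_1b_1\cdots a_nb_n$ with $n\geq1$ and nontrivial letters $a_i\in I_1$, $b_i\in I_2$. Lift the letters to $\mathrm{SU}(2)$ and consider the regular function
$$r\longmapsto\mathrm{tr}\big(a_1rb_1r^{-1}\cdots a_nrb_nr^{-1}\big)$$
on $\mathrm{SL}_2(\C)$. Choose a basis of $\C^2$ that contains no eigenvector of any letter. At $r=\mathrm{diag}(z,z^{-1})$ the function is a Laurent polynomial, in which $z^{2n}$ has coefficient $\prod_i(a_i)_{21}(b_i)_{12}\neq0$. So it is nonconstant on the Zariski dense subgroup $\mathrm{SU}(2)$, and there it equals $\pm2$ only on a null set. Hence $\sigma_r$ is injective for almost every $r\in K$. Its image is then dense, by the maximality of $I$.

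Consider the finitely many analytic maps $r\mapsto kr^\epsilon l$ of $K$, where $k,l\in I$, $\epsilon=\pm1$ and $(k,l,\epsilon)\neq(e,e,1)$. None is the identity, because $K$ has trivial centre and inversion is not a homomorphism. So some point is moved by all of them, and it has an open neighbourhood $U_0$ that is disjoint from all its images. Let $U$ be the set of $r\in U_0$ for which $\sigma_r$ is injective. Then (1) holds.

For (2), note that $\rho$ permutes the two conjugacy classes of maximal finite subgroups of $N$. Moreover, normal forms show that $I_1$ and $wI_2w^{-1}$ generate $N$ only if $w\in I_1I_2$. After changing $\rho$ by an inner automorphism, and changing $k$ accordingly, we may thus assume that $\rho$ permutes $I_1$ and $I_2$. Now compare the images of $I_1$ and $I_2$ under the two sides of the given equation.

If $\rho$ exchanges the factors, we get $k\in rI$ and $kr'\in I$. Then $r\in Ir'^{-1}I$, which the choice of $U_0$ excludes. If $\rho$ preserves them, we get $k\in I$ and $r\in kr'I$. The choice of $U_0$ forces $k=e$ and $r=r'$, and then $\rho=\id$ because $\sigma_r$ is injective.\qed

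For a nonempty countable set $\Sigma\subset U$, let $N$ act on $(E^\Sigma,\nu^\Sigma)$ through $\sigma_\Sigma=(\sigma_r)_{r\in\Sigma}:N\to K^\Sigma$. This action remembers $\Sigma$ and has no symmetries.

\begin{lem}\label{lem:fibre}
\begin{itemize}
\item[\rm(1)] The action of $N$ on $E^\Sigma$ is essentially free and ergodic.
\item[\rm(2)] Let $\rho\in\Aut(N)$, and let $\Phi:E^{\Sigma}\to E^{\Sigma'}$ be a pmp isomorphism with $\Phi(nm)=\rho(n)\Phi(m)$ a.e.\ for all $n\in N$. Then $\Sigma=\Sigma'$ and $\rho$ is inner. If $\rho=\id$, then $\Phi=\id$ a.e.
\end{itemize}
\end{lem}

\pf We use the following observation.
\begin{itemize}
\item[$(*)$] A continuous epimorphism $K^\Sigma\to K$ is a coordinate projection followed by an inner automorphism.
\end{itemize}
Indeed, the images of the coordinate subgroups are normal, commute with each other and generate a dense subgroup. So exactly one of them is nontrivial.

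We claim that $\sigma_\Sigma(N)$ is dense in $K^\Sigma$. It suffices to treat finite $\Sigma$, and we use induction on $n=|\Sigma|$. The closure projects onto the first $n-1$ coordinates and onto the last one. Its intersection with the last factor is normal in that factor. So the closure is either $K^n$ or the graph of a continuous epimorphism $K^{n-1}\to K$. The second case contradicts $(*)$ and Lemma \ref{lem:family}(2).

Density implies ergodicity. Freeness holds because $\sigma_r$ is injective and a nontrivial element of $K$ fixes only a null subset of $E$. This proves (1).

The compact group $K^\Sigma$ acts faithfully on $E^\Sigma$, so it is the closure of $N$ in the Polish group of pmp transformations of $E^\Sigma$. Conjugation by $\Phi$ is therefore a topological isomorphism $\Psi:K^\Sigma\to K^{\Sigma'}$ with $\Psi\circ\sigma_\Sigma=\sigma_{\Sigma'}\circ\rho$. By $(*)$, for each $r'\in\Sigma'$ the homomorphism $\sigma_{r'}\circ\rho$ is conjugate to $\sigma_r$ for some $r\in\Sigma$. Lemma \ref{lem:family}(2) shows that $\rho$ is inner and $\Sigma'\subset\Sigma$. By symmetry, $\Sigma=\Sigma'$.

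If $\rho=\id$, then $\Phi$ commutes with $K^\Sigma$. Let $m_0$ be the base point of $E^\Sigma=K^\Sigma/I^\Sigma$. The function $k\mapsto k^{-1}\Phi(km_0)$ is essentially left invariant, so it is a.e.\ equal to a constant $m_1$. Replacing $k$ by $kl$ shows that $m_1$ is fixed by every $l\in I^\Sigma$. Since $I$ is its own normalizer, $m_1=m_0$, that is, $\Phi=\id$.\qed

\subsection{The action of $\Pi$}\label{sub:action}

Put $\Pi=\Gamma\times N$. This group is perfect and has no nontrivial finite normal subgroup. A {\bf labelling} is an injective Borel map $\kappa:Y\times[0,1)\to U$. As $U$ is Borel isomorphic to $U\times[0,1]$, there are continuum many labellings with pairwise disjoint ranges.

Fix a labelling. For $y=(S,\lambda)\in Y$ define
$$\ell_y:S\to U,\qquad \ell_y(h,t)=\kappa(h^{-1}y,t),\qquad \Sigma(y)=\ell_y(S).$$
The map $\ell_y$ is injective, and $\ell_{hy}(hx)=\ell_y(x)$ for $h\in H$. The injectivity of $\kappa$ gives
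\begin{equation}\label{eq:orbit}
\Sigma(y)=\Sigma(y')\quad\Longleftrightarrow\quad y'\in Hy .
\end{equation}
We use $\ell_y$ to identify the fibre $E^S$ of $X\to Y$ over $y$ with $E^{\Sigma(y)}$. In these coordinates $H$ acts by $h(y,m)=(hy,m)$. Let $N$ act by
$$n(y,m)=\big(y,\ \sigma_{\Sigma(y)}(n)\,m\big).$$
This action is Borel and pmp, and it commutes with $H$. So we have an action of $G\times\Pi=H\times N$ on $X$. We write $X_\kappa$ when the labelling matters.

The action of $\Pi$ is ergodic by Lemma \ref{lem:mixing}. By Lemma \ref{lem:fibre}(1) and the freeness of $H$ on $Y$, it is essentially free, and the $N$-invariant functions on $X$ are exactly the functions on $Y$.

\subsection{The first cohomology}

In this subsection $Q$ is either $\T$ or a countable group. A {\bf cocycle} is a measurable map $c:\Pi\times X\to Q$ with $c(st,x)=c(s,tx)c(t,x)$ a.e. We follow Popa's proof of cocycle superrigidity (\cite{Po3}) in the form given by Furman (\cite{Fu}). The difference is that our deformation lives on $\widetilde X$ and not on $X\times X$, and Lemma \ref{lem:mixing} makes up for this.

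\begin{lem}\label{lem:descent}
Let $p:Z\to Z_0$ be a factor map of pmp $\Gamma$-spaces such that $Z\times_{Z_0}Z$ is ergodic. Suppose that measurable maps $f:Z\to Q$ and $c,c':\Gamma\times Z_0\to Q$ satisfy
$$f(\gamma z)=c(\gamma,pz)\,f(z)\,c'(\gamma,pz)^{-1}\quad\text{a.e.}$$
Then $f$ factors through $Z_0$.
\end{lem}

\pf Let $d$ be the usual metric on $\T$, or the discrete metric if $Q$ is countable. It is bi-invariant, so $d(f(z),f(z'))$ is an invariant function on $Z\times_{Z_0}Z$, hence a constant. As $Q$ is separable, this function is smaller than any given $\varepsilon>0$ on a set of positive measure. So it vanishes.\qed

\begin{thm}\label{thm:cocycle}
Every cocycle $c:\Pi\times X\to Q$ has the form
$$c(s,x)=\varphi(sx)\,\rho(s)\,\varphi(x)^{-1},$$
where $\rho:\Pi\to Q$ is a homomorphism and $\varphi:X\to Q$ is measurable. In particular, every $\T$-valued cocycle is a coboundary.
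\end{thm}

\pf Define cocycles $c_t(\gamma,z)=c(\gamma,q_tz)$ for the action of $\Gamma$ on $\widetilde X$. A Borel pmp flow is continuous in measure, so $c_t(\gamma,\cdot)\to c_0(\gamma,\cdot)$ in measure as $t\to0$. We first show that for small $t$ there is a measurable $f:\widetilde X\to Q$ with
\begin{equation}\label{eq:cohom}
f(\gamma z)=c_0(\gamma,z)\,f(z)\,c_t(\gamma,z)^{-1}.
\end{equation}

For $Q=\T$, let $\Gamma$ act on $L^2(\widetilde X)$ by $(\gamma\xi)(\gamma z)=c_0(\gamma,z)c_t(\gamma,z)^{-1}\xi(z)$. For small $t$ the vector $1$ is almost invariant, so property (T) yields a nonzero invariant vector. Its modulus is constant by ergodicity, and a multiple of it solves (\ref{eq:cohom}).

For countable $Q$, let $\Gamma$ act on $\widetilde X\times Q$ by $\gamma(z,k)=(\gamma z,c_0(\gamma,z)kc_t(\gamma,z)^{-1})$. For small $t$, property (T) yields an invariant $\xi\in L^2(\widetilde X\times Q)$ at distance less than $1/2$ from the indicator function of $\widetilde X\times\{e\}$. Consider the set of $z$ for which exactly one $k$ satisfies $|\xi(z,k)|>1/2$. It is invariant and has positive measure, so it is conull. Taking $f(z)$ to be this $k$ solves (\ref{eq:cohom}).

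Now take $t=1/n$ with $n$ large. Composing with $R_{-j/n}$ shows that $c_{j/n}$ is cohomologous to $c_{(j+1)/n}$ for every $j$. Hence (\ref{eq:cohom}) has a solution for $t=1$. By Lemmas \ref{lem:mixing} and \ref{lem:descent}, it factors through $(q_0,q_1)$. We obtain $f:X\times X\to Q$ with
$$f(\gamma x,\gamma x')=c(\gamma,x)\,f(x,x')\,c(\gamma,x')^{-1}.$$

The action of $\Gamma$ on $X^4$ is ergodic. So Lemma \ref{lem:descent}, applied to $X^3\to X^2$, shows that $f(x,x'')f(x',x'')^{-1}$ is independent of $x''$. Fixing a typical $x'$, we see that $f$ has the form $f(x,x'')=\varphi(x)\psi(x'')$. Then
$$\varphi(\gamma x)^{-1}c(\gamma,x)\varphi(x)=\psi(\gamma x'')c(\gamma,x'')\psi(x'')^{-1},$$
so both sides equal a constant $\rho(\gamma)$.

Put $c'(s,x)=\varphi(sx)^{-1}c(s,x)\varphi(x)$ for $s\in\Pi$. An element $n\in N$ commutes with $\Gamma$, which gives $c'(n,\gamma x)=\rho(\gamma)c'(n,x)\rho(\gamma)^{-1}$. By Lemma \ref{lem:descent} with $Z_0$ a point, $c'(n,\cdot)$ is constant. Thus $c'$ is a homomorphism. The last assertion holds because $\Pi$ is perfect.\qed

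\section{Realization of crossed modules via $\Ha^3$}\label{sec:real}

\subsection{The factors and their isomorphisms}

Pull back the cochain $v$ of Proposition \ref{pro:prim} along $G\times\Pi\to H$ and $X\to Y$. It remains normalized and satisfies $\delta v=\omega$. For a labelling $\kappa$ we define the II$_1$ factor
$$M_\kappa=L^\infty(X_\kappa)\rtimes_v\Pi ,$$
with Cartan subalgebra $A=L^\infty(X)$. Lemma \ref{lem:twist} provides automorphisms $\alpha_g$ of $M_\kappa$, for $g\in G$.

\begin{pro}\label{pro:conj}
Let $\kappa,\kappa'$ be labellings, $p\in A$ a nonzero projection, and $\theta:M_\kappa\to pM_{\kappa'}p$ an isomorphism. Then $p=1$. After composing $\theta$ with an inner automorphism, there are $\rho\in\Aut(\Pi)$ and a pmp isomorphism $\Delta:X_\kappa\to X_{\kappa'}$ such that
$$\theta(f)=f\circ\Delta^{-1}\quad(f\in A),\qquad \Delta(sx)=\rho(s)\Delta(x)\quad(s\in\Pi).$$
Moreover, $\rho(\Gamma)=\Gamma$ and $\rho(N)=N$.
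\end{pro}

\pf Let $p$ be the indicator function of $X_0$, and put $t=\mu(X_0)$. By Lemma \ref{lem:cartan}, applied to $\theta^{-1}(Ap)$, we may assume that $\theta(A)=Ap$. Then $\theta|_A$ is induced by a bijection $\Delta_1:X\to X_0$ that multiplies the measure by $t$. After discarding null sets, two points lie in the same $\Pi$-orbit if and only if their images under $\Delta_1$ do.

The equation $\Delta_1(sx)=c(s,x)\Delta_1(x)$ defines a cocycle with values in $\Pi$. Take $\varphi$ and $\rho$ from Theorem \ref{thm:cocycle} and put $\Delta(x)=\varphi(x)^{-1}\Delta_1(x)$. Then $\Delta(sx)=\rho(s)\Delta(x)$. On each level set of $\varphi$, the map $\Delta$ is injective and multiplies the measure by $t$.

Let $X_1$ be a level set of positive measure. Its translates under $\ker\rho$ are disjoint, since $\Delta$ is $\ker\rho$-invariant and injective on $X_1$. So $\ker\rho$ is finite, hence trivial. If $\Delta(x)=\Delta(x')$, then $x'=sx$ for some $s$, and $\rho(s)=e$ by freeness. Therefore $\Delta$ is injective, and its image $X_2$ is a $\rho(\Pi)$-invariant set of measure $t$.

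In the same way, an equality $s\Delta(x)=\Delta(x')$ forces $s\in\rho(\Pi)$. So the sets $sX_2$, for $s\in\Pi/\rho(\Pi)$, are disjoint, and $\rho(\Pi)$ has index at most $1/t$. It then contains an infinite subgroup of $\Gamma$, so it acts ergodically by Lemma \ref{lem:mixing}. Thus $t=1$ and $\rho$ is onto. The transformation $\Delta\Delta_1^{-1}$ moves points inside their orbits, so it is implemented by a unitary of $M_{\kappa'}$. Composing $\theta$ with this inner automorphism replaces $\Delta_1$ by $\Delta$.

Finally, the projection of $\rho(\Gamma)$ to $N$ is a normal subgroup with property (T). It fixes a vertex of the Bass--Serre tree of $N$ (see \cite{BHV}), so it is finite and hence trivial. The same applies to $\rho^{-1}$, so $\rho(\Gamma)=\Gamma$. As $N$ is the centralizer of $\Gamma$ in $\Pi$, we also have $\rho(N)=N$.\qed

\subsection{Realization}

\begin{thm}\label{thm:main}
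Let $G$ be a second countable locally compact group and $c\in\Ha^3(G,\T)$. There exist a full II$_1$ factor $M$ with separable predual and an isomorphism of topological groups
$$\iota:G\stackrel{\cong}{\longrightarrow}\Out(M)\qquad\text{such that}\qquad\iota^*\Ob(M)=c .$$
There are continuum many such factors that have trivial fundamental group and are pairwise not stably isomorphic.
\end{thm}

\pf Let $\omega$ be a normalized cocycle representing $c$. Fix a labelling $\kappa$ and put $M=M_\kappa$. By (\ref{eq:a1}), the formula $\iota(g)=[\alpha_g]$ defines a homomorphism $G\to\Out(M)$. The proof takes four steps.

\medskip
Step 1: \emph{$\iota$ is injective.} Suppose that $\alpha_g=\Ad w$ with $w=\sum_sw_su_s$. Then $w_s\,s(f)=g(f)\,w_s$ for all $f\in A$ and $s\in\Pi$. Choose $s$ with $w_s\neq0$. On the support of $w_s$ we have $s^{-1}x=g^{-1}x$ a.e. Projecting to $Y$, where $G\times\Gamma$ acts freely, we get $g=e$.

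\medskip
Step 2: \emph{$\iota$ is surjective.} Let $\theta\in\Aut(M)$, and take $\Delta$ and $\rho$ as in Proposition \ref{pro:conj}. Since $\rho(N)=N$, the map $\Delta$ preserves the algebra of $N$-invariant functions. So it covers a pmp automorphism $\Delta_0$ of $Y$. By uniqueness of disintegration, for almost every $y$ it restricts to a pmp isomorphism
\begin{equation}\label{eq:fibres}
\Phi_y:E^{\Sigma(y)}\to E^{\Sigma(\Delta_0y)},\qquad \Phi_y(nm)=\rho(n)\Phi_y(m).
\end{equation}
By Lemma \ref{lem:fibre}(2), the automorphism $\rho|_N$ is inner. Composing $\theta$ with some $\Ad u_n$, $n\in N$, we may assume that $\rho|_N=\id$. The same lemma then gives $\Sigma(\Delta_0y)=\Sigma(y)$ and $\Phi_y=\id$.

By (\ref{eq:orbit}) and freeness, $\Delta_0y=h(y)y$ for a unique $h(y)\in H$. The map $h$ is measurable because its graph is Borel, and
$$\Delta(y,m)=h(y)\,(y,m).$$
The relation $\Delta_0(\gamma y)=\rho(\gamma)\Delta_0(y)$ becomes
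$$h(\gamma y)=\rho(\gamma)\,h(y)\,\gamma^{-1}\qquad(\gamma\in\Gamma).$$
So the $G$-component of $h$ is $\Gamma$-invariant, hence a constant $g$. The $\Gamma$-component is a constant $\gamma_0$ by Lemma \ref{lem:descent}, applied with $Z=Y$ and $Z_0$ a point.

Consequently $\theta'=\alpha_g^{-1}\circ\Ad u_{\gamma_0}^*\circ\theta$ is the identity on $A$. As $A$ is maximal abelian, $\theta'(u_s)=u_sb_s$ with $b_s\in\U(A)$. The relation $u_su_t=v(s,t)u_{st}$ shows that $b_{st}(x)=b_s(tx)b_t(x)$. By Theorem \ref{thm:cocycle}, we have $b_s(x)=\varphi(sx)\varphi(x)^{-1}$ for some $\varphi\in\U(A)$. This means that $\theta'=\Ad\varphi$, so $[\theta]=\iota(g)$.

\medskip
Step 3: \emph{$M$ is full, $\iota$ is a homeomorphism, and $\iota^*\Ob(M)=c$.} Let $(x_n)$ be a bounded sequence in $M$ with $\|u_sx_nu_s^*-x_n\|_2\to0$ for all $s\in\Pi$. Put $\xi_n(t)=\|E_A(x_nu_t^*)\|_2$. Since $v$ takes values in $\U(A)$, the Fourier coefficient of $u_sx_nu_s^*$ at $sts^{-1}$ has norm $\xi_n(t)$. So the uniformly bounded measures $\xi_n^2$ on $\Pi$ are asymptotically invariant under conjugation, and so are their projections to $\Gamma$ and to $N$.

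A nonelementary hyperbolic group without nontrivial finite normal subgroups is not inner amenable (\cite[Theorem 8.14]{DGO}): there is no conjugation invariant mean on its nontrivial elements. Hence the mass of both projections away from $e$ tends to zero, that is, $\|x_n-E_A(x_n)\|_2\to0$. The functions $E_A(x_n)$ are asymptotically $\Gamma$-invariant. By property (T) and ergodicity, they are asymptotically constant. Thus $M$ is full.

Now $\iota$ is a bijective Borel homomorphism between Polish groups, so it is a homeomorphism. In Definition \ref{defi:ob} we may therefore use the section $\alpha$ and the unitaries $v(g,h)$. Equations (\ref{eq:a1}) and (\ref{eq:a2}) give $\iota^*\Ob(M)=[\omega]=c$.

\medskip
Step 4: \emph{Stable isomorphisms.} Every projection of $M_{\kappa'}$ is equivalent to one in $A$. So Proposition \ref{pro:conj} with $\kappa'=\kappa$ shows that the fundamental group of $M_\kappa$ is trivial.

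Suppose that $M_\kappa$ and $M_{\kappa'}$ are stably isomorphic. Proposition \ref{pro:conj} yields isomorphisms as in (\ref{eq:fibres}), where the labels on the left come from $\kappa$ and those on the right from $\kappa'$. By Lemma \ref{lem:fibre}(2) the two sets of labels coincide, so the ranges of $\kappa$ and $\kappa'$ meet. There are continuum many labellings with pairwise disjoint ranges, and the theorem follows.\qed

We end with the case of a compact simple Lie group.

\begin{ex}\label{ex:string}{\rm
Let $G$ be a compact, simple, simply connected Lie group. Then $\Ha^3(G,\T)\cong\Ha^4(BG,\Z)\cong\Z$ (\cite{Wi}). For every integer $k$, Theorem \ref{thm:main} gives a full II$_1$ factor $M$ and an extension of Polish groups
$$1\longrightarrow\U(M)/\T\longrightarrow\Aut(M)\longrightarrow G\longrightarrow1$$
with obstruction class $k$. For $k\neq0$ it has no continuous homomorphic section, since such a section would allow $u=1$ in Definition \ref{defi:ob}.

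By \cite[Proposition 2.12]{Ni}, the obstruction class corresponds to the Dixmier--Douady class in $\Ha^3(G,\Z)\cong\Z$ of the bundle $\Aut(M)\to G$, where $G$ is now regarded as a space. The fibre is a $K(\Z,2)$, because the unitary group of a II$_1$ factor is contractible in the strong topology (\cite{Jek}). So for $k=\pm1$ the group $\Aut(M)$ is a $3$-connected cover of $G$, that is, a topological model of the string group of $G$.}
\end{ex}

\end{document}
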